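\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\var{\operatorname{var}_3}
\allowdisplaybreaks

\begin{document}
\title{Functional central limit theorems for supercritical superprocesses with measurable test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang proved a functional central limit theorem for supercritical superprocesses with symmetric motion and finite second moments. Their test functions are resolvents of functions in $L^2\cap L^4$. We show that the theorem holds for every Borel function in $L^2\cap L^p$, for any $p>2$, and without their extinction assumption. It holds on all of $L^2$ when the normalized mean density stays bounded. The range of exponents is optimal: if the branching mechanism has a uniformly nontrivial jump part and the initial measure has a bounded density, the theorem holds on all of $L^2$ if and only if the ground state is bounded. We also obtain the Brownian limit on the long time scale in the critical case. The main tool is a maximal inequality for linear functionals of a superprocess.
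\end{abstract}

\noindent{\bf AMS Subject Classifications}: Primary 60J68; Secondary 60F17, 60G17, 60G57.

\medskip
\noindent{\bf Keywords and Phrases}: Functional central limit theorem, supercritical superprocess, maximal inequality, variation inequality.

\section{Introduction}

The fluctuations of a supercritical multitype branching process in the direction of an eigenvector depend on whether the eigenvalue is below, at or above half of the growth rate. This was found by Kesten and Stigum \cite{KS} and Athreya \cite{Ath}, and Janson \cite{Janson} proved the corresponding functional limit theorems. For superprocesses, central limit theorems at a single time were obtained by Mi{\l}o\'s \cite{Mi} and, under a second moment condition, by Ren, Song and Zhang \cite{RSZ15}.

The results of \cite{RSZ15} apply to all test functions $f\in L^2\cap L^4$. In the functional version \cite{RSZ}, which is the work closest to ours, $f$ has to be replaced by a resolvent $U_qf$. Later functional limit theorems also need some smoothing. Dean and Horton \cite{DH} treat non-local branching Markov processes under a fourth moment condition and a H\"older type condition on $f$ along the motion. For non-local superprocesses, Yang proves functional convergence for the principal eigenfunction \cite{Yang25} and for occupation times \cite{Yang26}. For a function that is merely measurable, such as an indicator, even the path regularity of $\la f,X_t\ra$ is not obvious. With quadratic branching and bounded $f$, continuity was proved by Reimers \cite{Rei} for super-Brownian motion, and by Perkins \cite{Per} under a quantitative continuity assumption on the semigroup.

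The aim of this paper is to show that, in the setting of \cite{RSZ}, no smoothness of $f$ is needed, and to find the optimal range of integrability exponents. The key step is Proposition \ref{prop:max}, a weak type inequality which requires only second moments. Its proof uses chaining with brackets, as do Ossiander \cite{Oss} and, for martingales, Nishiyama \cite{Nis}. Our brackets, however, depend on the whole path of the process. We can afford this because we only estimate lower deviations of nonnegative integrands, and these are not made more likely by weighting the law with an increasing functional. The latter fact is a form of the association of infinitely divisible random measures; see \cite{Evans}. Symmetry then enters through a variation inequality of Le Merdy and Xu \cite{LX}. To remove the extinction assumption we follow \cite{Yang25} in using the L\'evy--Khintchine representation in place of excursion measures.

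The rest of this section gives the setting and the results. Section 2 contains moment estimates, the maximal inequality and path regularity. The limit theorem and its converse are proved in Section 3.

\subsection{Spatial process}

Let $E$ be a locally compact separable metric space, carrying a $\sigma$-finite Borel measure $m$ of full support. We write $L^p=L^p(E,m)$, $(f,g)_m=\int fg\,dm$ and
$$\|f\|_{2,p}:=\|f\|_2+\|f\|_p .$$
Test functions are real Borel functions defined at every point of $E$.

The motion $\xi=\{\xi_t,\Pi_x\}$ is an $m$-symmetric Hunt process, possibly killed, whose transition densities $p_t(x,y)$ are continuous, symmetric and strictly positive. As in \cite{RSZ}, we assume that $x\mapsto p_t(x,x)$ belongs to $L^1$ for every $t>0$, and to $L^2$ for some $t=t_0>0$ (hence for all $t\ge t_0$).

\subsection{Superprocesses}

Let $X=\{X_t,\G_t,\P_\mu\}$ be the Hunt realization, in the space $\mathcal M_F(E)$ of finite measures, of the superprocess with motion $\xi$, branching rate $\beta$ and branching mechanism
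$$\psi(x,\lambda)=-a(x)\lambda+b(x)\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,n(x,dy).$$
The functions $\beta\ge0$, $a$, $b\ge0$ and $\int y^2n(\cdot,dy)$ are bounded and Borel. Thus, for bounded $u\ge0$, we have $\E_\mu e^{-\la u,X_t\ra}=e^{-\la V_tu,\mu\ra}$, where
$$V_tu(x)+\Pi_x\int_0^t\beta(\xi_s)\psi(\xi_s,V_{t-s}u(\xi_s))\,ds=\Pi_xu(\xi_t).$$
Put $\alpha=\beta a$ and $A=\beta\big(2b+\int y^2n(\cdot,dy)\big)$, and fix $K>0$ with $|\alpha|+A\le K$. The mean semigroup is
$$T_tf(x):=\E_{\delta_x}\la f,X_t\ra=\Pi_x\big[e^{\int_0^t\alpha(\xi_s)ds}f(\xi_t)\big].$$

We take the following facts from \cite[Section 1.2 and Lemma 2.1]{RSZ}. The operator $T_t$ has a continuous symmetric kernel $0<q_t\le e^{Kt}p_t$. Set $a_t(x)=q_t(x,x)$. There is an orthonormal basis $(\phi_k)$ of $L^2$, made of continuous functions, with $T_t\phi_k=e^{-\lambda_kt}\phi_k$ and $\phi_1>0$. We list $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ with multiplicity. For $t>0$ we have $\sum_ke^{-\lambda_kt}<\infty$ and, pointwise for $f\in L^2$,
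\begin{equation}\label{spec}
T_tf=\sum_ke^{-\lambda_kt}(f,\phi_k)_m\phi_k,\qquad |\phi_k|\le e^{\lambda_kt/2}a_t^{1/2},\qquad |T_tf|\le a_{2t}^{1/2}\|f\|_2 .
\end{equation}
Since $\phi_1\in L^2$ is positive and continuous, $m$ is finite on compact sets.

Throughout, $\lambda_1<0$, and $\mu\in\mathcal M_F(E)$ is a fixed nonzero measure with compact support. We do not use the assumption $\P_{\delta_x}(X_t=0)\in(0,1)$ made in \cite{RSZ}.

\subsection{Main results}

Put $d_k=\lambda_k-\lambda_1/2$. The process $H^k_t=e^{\lambda_kt}\la\phi_k,X_t\ra$ is a martingale. If $d_k<0$, it converges in $L^2(\P_\mu)$ to a limit $H^k_\infty$; see \eqref{Hvar}. Write $W_t=H^1_t$ for $t\le\infty$. Then $\E_\mu W_\infty=\la\phi_1,\mu\ra>0$. Define
$$\C_l=\operatorname{span}\{\phi_k:d_k<0\},\qquad \C_c=\operatorname{span}\{\phi_k:d_k=0\},$$
$$\C_s^p=\{f\in L^2\cap L^p:\ (f,\phi_k)_m=0\text{ whenever }d_k\le0\}.$$
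The spaces $\C_s^p$ decrease in $p\ge2$, so we only consider $p\le4$. Every function in $L^2\cap L^p$ is then a sum $f+h+g$ with $f\in\C_s^p$, $h\in\C_c$ and $g\in\C_l$. For $g=\sum c_k\phi_k\in\C_l$ and $h\in\C_c$, put
$$I_sg=\sum c_ke^{\lambda_ks}\phi_k,\qquad F_t(g)=\sum c_ke^{-\lambda_kt}H^k_\infty,\qquad \rho_h=(Ah^2,\phi_1)_m^{1/2}.$$

Let $\mathcal W$ be a Gaussian white noise on $\R\times E$ with control measure $ds\,A(x)\phi_1(x)m(dx)$, and let $B$ be a standard Brownian motion. We take $W_\infty$, $\mathcal W$ and $B$ independent, and set
\begin{align*}
G^{1,f}(\tau)&=\int_{-\infty}^\tau\int_Ee^{\lambda_1(\tau-s)/2}\,T_{\tau-s}f(x)\,\mathcal W(ds,dx),\\
G^{3,g}(\tau)&=-\int_\tau^\infty\int_Ee^{\lambda_1(\tau-s)/2}\,I_{s-\tau}g(x)\,\mathcal W(ds,dx).
\end{align*}

The normalized mean density of $X_t$ is $\pi_t(y)=e^{\lambda_1t}\int q_t(x,y)\mu(dx)$. For $p=2$ we use the condition
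\begin{equation}\tag{U}
\limsup_{t\to\infty}\|\pi_t\|_\infty<\infty .
\end{equation}
Let $t_*=\inf\{t>0:\sup_{s\ge t}\|\pi_s\|_{p/(p-2)}<\infty\}$. By Lemma \ref{lem:hyper}, $t_*=0$ if $p=4$, and $t_*<\infty$ if $p>2$. For $p=2$, (U) says that $t_*<\infty$. Put $t_1=t_*+1$.

\begin{thrm}\label{Thm1}
Let $2<p\le4$, or let $p=2$ and assume {\rm (U)}.
\begin{enumerate}
\item[(1)] Let $f\in L^2\cap L^p$. Then, $\P_\mu$-a.s., $\la|f|,X_t\ra$ is locally bounded on $(t_*,\infty)$, and $\la f,X_t\ra$ is c\`adl\`ag on this interval with left limits $\la f,X_{t-}\ra$.
\item[(2)] Let $f\in\C_s^p$, $h\in\C_c$ and $g\in\C_l$. For $t>t_*$ and $\tau\ge0$, define
\begin{align*}
Y^{1,f}_t(\tau)&=e^{\lambda_1(t+\tau)/2}\la f,X_{t+\tau}\ra,\\
Y^{2,h}_t(\tau)&=t^{-1/2}e^{\lambda_1(t+\tau)/2}\la h,X_{t+\tau}\ra,\\
Y^{3,g}_t(\tau)&=e^{\lambda_1(t+\tau)/2}\big(\la g,X_{t+\tau}\ra-F_{t+\tau}(g)\big),\\
Z_t(\tau)&=t^{-1/2}e^{\lambda_1(t_1+t\tau)/2}\big(\la f+h+g,X_{t_1+t\tau}\ra-F_{t_1+t\tau}(g)\big).
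\end{align*}
The processes $G^{1,f}$ and $G^{3,g}$ have continuous versions. Under $\P_\mu$, as $t\to\infty$,
\begin{equation}\label{result}
\big(W_t,\,Y^{1,f}_t,\,Y^{2,h}_t,\,Y^{3,g}_t,\,Z_t\big)\stackrel{d}{\to}
\Big(W_\infty,\ \sqrt{W_\infty}\,\big(G^{1,f},\,\rho_hB(1),\,G^{3,g},\,\rho_hB\big)\Big)
\end{equation}
in the Skorokhod space $\D(\R^5)$ of paths on $[0,\infty)$. Here $W_t$, $W_\infty$ and $B(1)$ are read as constant paths.
\end{enumerate}
\end{thrm}

\begin{remark}
The main theorem of \cite{RSZ} is the convergence of the first four coordinates when $f=U_qf_0=\int_0^\infty e^{-qs}T_sf_0\,ds$, with $f_0\in\C_s^4$ and $q>\max\{K,-2\lambda_1\}$. Such an $f$ lies in $\C_s^4$. The isometry for $\mathcal W$ gives the covariances $\sigma_{f,\tau}$, $\beta_{g,\tau}$ and $\eta_{\tau_1,\tau_2}(f,g)$ of that paper. The last coordinate is the analogue of the critical case in \cite{Janson,DH}.
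\end{remark}

\begin{remark}\label{rem:U}
Condition (U) holds in each of the following cases.
\begin{enumerate}
\item[(i)] Some $p_t$ is bounded. Indeed, $q_t\le\sup a_t$, and $e^{\lambda_1t}a_t$ is nonincreasing in $t$. This covers Brownian motion and symmetric stable processes killed on leaving a bounded domain.
\item[(ii)] $\xi$ is the standard Ornstein--Uhlenbeck process on $\R^d$ and $\alpha$ is constant. Here Mehler's formula gives $p_t(x,y)\le(1-e^{-2t})^{-d/2}e^{|x|^2/2}$.
\item[(iii)] $\phi_1$ is bounded and $\mu$ has a bounded density. Then $\mu\le C\phi_1m$, so $\pi_t\le C\phi_1$.
\end{enumerate}
\end{remark}

The next theorem shows that the range of $p$ cannot be enlarged. Consider the condition
\begin{equation}\tag{J}
\inf_{x\in E}\beta(x)\,n(x,[y_0,\infty))>0\quad\text{for some }y_0>0 .
\end{equation}
It holds whenever $\beta>0$ and $n\ne0$ do not depend on $x$. Put $\mathcal Pf=\sum_{d_k\le0}(f,\phi_k)_m\phi_k$. By Lemma \ref{lem:hyper}, this makes sense for $f\in L^p$, $1<p\le2$.

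\begin{thrm}\label{Thm2}
Assume {\rm (J)}. Suppose that either $p=2$ and $\phi_1$ is unbounded, or $1<p<2$ and $E$ has a non-isolated point. Then there is $f\in L^p$ for which
$$\Xi_t(f):=\sup_{\tau\in[0,1]\cap\mathbb Q}\big|Y_t^{1,f-\mathcal Pf}(\tau)\big|$$
is not bounded in $\P_\mu$-probability as $t\to\infty$. In particular, no version of $Y_t^{1,f-\mathcal Pf}$ converges in distribution in $\D(\R)$.
\end{thrm}

Together with Remark \ref{rem:U}(iii), the two theorems give the following.

\begin{cor}
Assume {\rm (J)}, and let $\mu$ have a bounded density. Then $Y^{1,f}_t$ converges in distribution in $\D(\R)$ for every $f\in\C_s^2$ if and only if $\phi_1$ is bounded.
\end{cor}

\begin{remark}
Unbounded ground states do occur. Let $\xi$ be the Ornstein--Uhlenbeck process on $\R$, and let $\alpha$ be continuous with $1\le\alpha\le2$, $\alpha=2$ off $[-1,1]$ and $\alpha\not\equiv2$. Then $1\le-\lambda_1\le(\alpha\phi_1,\phi_1)_m<2$. If $\sigma$ is the hitting time of $[-1,1]$, optional stopping gives
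$$\phi_1(x)\ge\Pi_x\big[e^{(2+\lambda_1)\sigma}\big]\min_{[-1,1]}\phi_1\to\infty\qquad\text{as }|x|\to\infty .$$
We prove the converse only under (J). When $\phi_1$ is unbounded, we do not characterize the individual functions in $\C_s^2$ for which convergence holds.
\end{remark}

\section{Preliminaries}

The letter $C$ denotes finite constants whose values may change from line to line.

\subsection{Estimates on the semigroup and the moments of $X$}

\begin{lemma}\label{lem:hyper}
\begin{enumerate}
\item[(1)] For $2\le r<\infty$ there is $S_r$ such that $T_{S_r}$ is bounded from $L^2$ to $L^r$ and from $L^{r/(r-1)}$ to $L^2$. In particular, $\phi_k\in L^r$.
\item[(2)] We have $\sup_{t\ge\eps}\|\pi_t\|_2<\infty$ for $\eps>0$, and $\sup_{t\ge1+S_r}\|\pi_t\|_r<\infty$. Moreover, $\pi_t\to\la\phi_1,\mu\ra\phi_1$ in $L^2$. In particular, {\rm (U)} implies that $\phi_1$ is bounded.
\item[(3)] Fix $k$ and $p\in[2,4]$. If $u\in L^2\cap L^p$ is orthogonal to $\phi_1,\dots,\phi_{k-1}$, then $\|T_su\|_p\le Ce^{-\lambda_ks}\|u\|_{2,p}$ for all $s\ge0$.
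\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{spec}, $T_{t_0}$ is bounded from $L^2$ to $L^4$. It is also bounded on $L^\infty$, so by interpolation it is bounded from $L^r$ to $L^{2r}$ for $r\ge2$. Iteration, interpolation with the bound on $L^2$, and duality give (1).

Since $\mu$ has compact support, $\|\pi_t\|_2\le e^{\lambda_1t}\la a_{2t}^{1/2},\mu\ra<\infty$. Now (2) follows from $\pi_{t+s}=e^{\lambda_1s}T_s\pi_t$, the spectral expansion and (1).

For (3), use $\|T_su\|_p\le e^{Ks}\|u\|_p$ if $s\le t_0$, and $\|T_su\|_p\le C\|T_{s-t_0}u\|_2$ if $s>t_0$.
\end{proof}

For a finite sequence $(c_i)$, let $\var(c_i)$ be the supremum of $(\sum_l|c_{i_l}-c_{i_{l-1}}|^3)^{1/3}$ over all increasing sequences of indices. Le Merdy and Xu \cite[Sections 1 and 4]{LX}, extending \cite{JR}, proved the following. If $(R_t)$ is a bounded analytic semigroup of positive contractions on $L^p$, $1<p<\infty$, then
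$$\|\var(R_{s_i}f:0\le i\le n)\|_p\le C\|f\|_p$$
uniformly in $n$ and in $0<s_0<\dots<s_n$. By strong continuity we may also take $s_0=0$.

The semigroup $e^{-Kt}T_t$ is symmetric and sub-Markovian, so it is bounded analytic on $L^p$ \cite[Chapter III]{Stein}. Multiplying a sequence $(c_i)$ by a monotone sequence with values in $[1,e^{KS}]$ increases $|c_0|+\var(c_i)$ by at most a factor depending on $KS$. Hence
\begin{equation}\label{variation}
\big\|\var(T_{i\delta}f:0\le i\le n)\big\|_p\le C_{p,S}\|f\|_p\qquad\text{whenever }n\delta\le S .
\end{equation}

We turn to moments. For $\zeta\in\mathcal M_F(E)$ and $u$ with $\la T_s(u^2),\zeta\ra<\infty$, the variance formula \cite[Section 2.1]{RSZ} and the inequality $(T_vu)^2\le e^{Kv}T_v(u^2)$ give
\begin{equation}\label{variance}
\operatorname{Var}_\zeta\la u,X_s\ra=\int_0^s\la T_v[A(T_{s-v}u)^2],\zeta\ra\,dv\le Kse^{Ks}\la T_s(u^2),\zeta\ra .
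\end{equation}
By the Markov property, for $u\in L^2\cap L^4$ and $0<s\le t$,
\begin{equation}\label{incr}
\E_\mu\big(\la u,X_t\ra-\la T_{t-s}u,X_s\ra\big)^2=\int_s^te^{-\lambda_1v}\big(A(T_{t-v}u)^2,\pi_v\big)_m\,dv .
\end{equation}
In particular,
\begin{equation}\label{Hvar}
\E_\mu(H^k_t-H^k_s)^2=\int_s^te^{2d_kv}(A\phi_k^2,\pi_v)_m\,dv .
\end{equation}

\begin{lemma}\label{lem:mom}
There are $c,C>0$ such that, for $t\ge1$,
\begin{align}
e^{\lambda_1t}\,\E_\mu\la u,X_t\ra^2&\le C\|u\|_{2,4}^2,&&u\in\C_s^4,\label{small}\\
\E_\mu\big|e^{\lambda_1t}\la u,X_t\ra-(u,\phi_1)_mW_\infty\big|&\le Ce^{-ct}\|u\|_{2,4},&&u\in L^2\cap L^4.\label{LLN}
\end{align}
The left side of \eqref{LLN} tends to $0$ for every $u\in L^2$.
\end{lemma}

\begin{proof}
Let $u$ be orthogonal to $\phi_1,\dots,\phi_{k-1}$. By \eqref{variance}, $\E_\mu\la w,X_1\ra^2\le C(w^2,\pi_1)_m\le C\|w\|_4^2$. Apply this to $w=T_{t-1}u$, and use \eqref{incr} with $s=1$. By Lemma \ref{lem:hyper},
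$$\E_\mu\la u,X_t\ra^2\le C\|u\|_{2,4}^2\Big(e^{-2\lambda_kt}+e^{-\lambda_1t}\int_0^te^{-2d_kv}\,dv\Big).$$
The first $k$ with $d_k>0$ gives \eqref{small}. The choice $k=2$ gives \eqref{LLN} for $u$ orthogonal to $\phi_1$, and \eqref{Hvar} gives it for $u=\phi_1$. The last assertion follows by density, because $e^{\lambda_1t}\E_\mu\la|u|,X_t\ra\le\|u\|_2\|\pi_t\|_2$.
\end{proof}

\subsection{Canonical measures and jumps of $X$}

The cumulant semigroup has a L\'evy--Khintchine representation \cite[Chapter 2]{Li}: there are kernels $\Gamma_s$ and $L_s$ with
\begin{equation}\label{LK}
V_su(x)=\Gamma_su(x)+\int_{\mathcal M_F(E)\setminus\{0\}}(1-e^{-\la u,\nu\ra})\,L_s(x,d\nu).
\end{equation}
So, under $\P_\zeta$, $X_s$ has the law of $\zeta\Gamma_s$ plus the sum of the atoms of a Poisson random measure with intensity $\int\zeta(dx)L_s(x,d\nu)$. Consequently,
\begin{equation}\label{Lmom}
T_su(x)=\Gamma_su(x)+\int\la u,\nu\ra L_s(x,d\nu),\qquad
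\operatorname{Var}_{\delta_x}\la u,X_s\ra=\int\la u,\nu\ra^2L_s(x,d\nu).
\end{equation}

In the proof of Theorem \ref{Thm2} we also use the description of the jumps of $X$; see \cite{Fitz} and \cite[Chapter 7]{Li}. They have the form $X_s-X_{s-}=y\delta_x$, and the point process of the triples $(s,x,y)$ has compensator
\begin{equation}\label{comp}
ds\,X_s(dx)\,\beta(x)\,n(x,dy).
\end{equation}

\subsection{A maximal inequality}

This subsection uses neither symmetry nor supercriticality. Fix $\zeta\in\mathcal M_F(E)$, $\delta>0$ and $n\ge1$, and put $\kappa=K\delta e^{K\delta}$. An \emph{array} is a bounded Borel function $u=(u_j(x))$ on $\{1,\dots,n\}\times E$. All operations on arrays are pointwise. Define
$$M(u)=\sum_{j=1}^n\big(\la u_j,X_{j\delta}\ra-\la T_\delta u_j,X_{(j-1)\delta}\ra\big),\qquad
\Lambda(u)=\kappa\sum_{j=1}^n\la T_\delta u_j,X_{(j-1)\delta}\ra .$$
Thus $\Lambda$ is a finite random measure. We have $\E_\zeta M(u)=0$ and, by \eqref{variance},
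\begin{equation}\label{iso}
\E_\zeta M(u)^2\le\E_\zeta\Lambda(u^2).
\end{equation}

The first lemma gives a Gaussian bound for lower deviations of $M$ which survives size-biasing by $\Lambda$.

\begin{lemma}\label{lem:key}
Let $w\ge0$ be an array and $Q=\Lambda(w)$. There is a random variable $R\ge0$ with $\E_\zeta R\le\E_\zeta Q$ and with the following property. If $\ell\ge0$ is an array and $\Psi$ is a finite product of factors $\Lambda(u)$ with arrays $u\ge0$, then
\begin{equation}\label{key}
\E_\zeta\big[\Psi\exp\{-Q-R-\Lambda(\ell^2)-M(\ell)\}\big]\le\E_\zeta\big[\Psi e^{-Q}\big].
\end{equation}
\end{lemma}

\begin{proof}
For an array $u\ge0$, put
$$\mathcal E(u)=\exp\sum_{j=1}^n\big(\la V_\delta u_j,X_{(j-1)\delta}\ra-\la u_j,X_{j\delta}\ra\big).$$
Under the probability $\mathcal E(u)\cdot\P_\zeta$, the sequence $(X_{j\delta})_{j\le n}$ is a Markov chain. Given $X_{(j-1)\delta}=\eta$, the next state has Laplace functional $\varphi\mapsto\exp\{-\la V_\delta(u_j+\varphi)-V_\delta u_j,\eta\ra\}$. By \eqref{LK}, it is distributed as $\eta\Gamma_\delta$ plus the sum of the atoms of a Poisson random measure with intensity
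$$e^{-\la u_j,\nu\ra}\int\eta(dx)L_\delta(x,d\nu).$$
By superposition, this law increases stochastically with $\eta$ and decreases with $u_j$. Since $\Psi$ is a nonnegative increasing function of the states, backward induction on $j$ gives
\begin{equation}\label{mono}
\E_\zeta[\Psi\,\mathcal E(u+\ell)]\le\E_\zeta[\Psi\,\mathcal E(u)].
\end{equation}

Define $v_n=0$ and $v_{j-1}=\kappa T_\delta w_j+V_\delta v_j$ for $1\le j\le n$. Put
$$R=\sum_{j=1}^n\la T_\delta v_j-V_\delta v_j,X_{(j-1)\delta}\ra\ge0 .$$
For the array $v=(v_1,\dots,v_n)$ the sum defining $\mathcal E(v)$ telescopes, and
\begin{equation}\label{tel}
-M(v)-R=\log\mathcal E(v)=\la v_0,\zeta\ra-Q .
\end{equation}
Taking expectations shows that $\E_\zeta R\le\E_\zeta Q$.

For $y\ge0$ we have $\frac12(1-e^{-y})^2\le e^{-y}-1+y$, as one sees by differentiating. Hence, for $y,z\ge0$,
$$z-e^{-y}(1-e^{-z})=z(1-e^{-y})+e^{-y}(e^{-z}-1+z)\le z^2+(e^{-y}-1+y).$$
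Take $y=\la v_j,\nu\ra$ and $z=\la\ell_j,\nu\ra$, and integrate against $L_\delta(x,d\nu)$. By \eqref{LK}, \eqref{Lmom} and \eqref{variance},
$$V_\delta(v_j+\ell_j)-V_\delta v_j\ge T_\delta\ell_j-\kappa T_\delta(\ell_j^2)-(T_\delta v_j-V_\delta v_j).$$
Therefore $\mathcal E(v+\ell)\ge\mathcal E(v)\exp\{-M(\ell)-\Lambda(\ell^2)-R\}$. Inserting this in \eqref{mono} with $u=v$, and using \eqref{tel}, we get \eqref{key}.
\end{proof}

\begin{prop}\label{prop:max}
There is a universal constant $C$ with the following property. Let $g^0=0,g^1,\dots,g^n$ be arrays, and let $\mathcal V$ be the array $\var(g^i:0\le i\le n)$. Then
$$\P_\zeta\Big(\max_{i\le n}|M(g^i)|>z\Big)\le Cz^{-2}\,\E_\zeta\Lambda(\mathcal V^2),\qquad z>0 .$$
\end{prop}

\begin{proof}
Put $Q=\Lambda(\mathcal V^2)$, and take $R$ from Lemma \ref{lem:key}. We may multiply all the $g^i$ by a real constant of either sign. So it suffices to prove
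\begin{equation}\label{goal}
\P_\zeta\Big(\min_iM(g^i)<-z_0\Big)\le C\,\E_\zeta Q,\qquad z_0:=1+\sum_{k\ge1}2^{-k/3}(3k+5).
\end{equation}

\emph{Step 1: weights.} Let $w^i=\var(g^l:0\le l\le i)^3/\mathcal V$, with $0/0=0$. Then $0=w^0\le\dots\le w^n=\mathcal V^2$. Since $\var^3$ is superadditive, $|g^{i'}-g^i|^3\le\mathcal V(w^{i'}-w^i)$ for $i\le i'$. Regard $e\in\{1,\dots,n\}$ as the edge joining $e-1$ and $e$, and give it the random weight $\omega_e=\Lambda(w^e-w^{e-1})$. The weights add up to $Q$.

For an integer interval $J=[i,i']$, put $g_J=\min_{l\in J}g^l$ and $\operatorname{osc}_J=\max_{l\in J}g^l-g_J$. H\"older's inequality gives
\begin{equation}\label{osc}
\Lambda(\operatorname{osc}_J^2)\le Q^{1/3}\Big(\sum_{i<e\le i'}\omega_e\Big)^{2/3}.
\end{equation}

\emph{Step 2: random partitions.} Enlarge the probability space by variables $U_{k,l}$, $k\ge1$, $1\le l\le2^k$, independent of each other and of $X$, with $U_{k,l}$ uniform on $((l-1)2^{-k},l2^{-k}]$. Call the edge $e$ \emph{$k$-cut} if the interval
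$$O_e=(\omega_1+\dots+\omega_{e-1},\ \omega_1+\dots+\omega_e]$$
contains some $U_{k',l}$ with $k'\le k$. Removing the $k$-cut edges divides $\{0,\dots,n\}$ into intervals, which we call \emph{$k$-blocks}. These partitions are nested, and the only $0$-block is $I_0=[0,n]$.

Suppose that $Q\le1$. The union of the $O_e$ over the edges inside a $k$-block is an interval in $(0,1]$. For $k\ge1$ it contains no $U_{k,l}$, so its length is at most $2^{1-k}$. For $k=0$ this bound is trivial. By \eqref{osc},
\begin{equation}\label{block}
\Lambda(\operatorname{osc}_J^2)\le2^{2(1-k)/3}\quad\text{for every $k$-block $J$, on }\{Q\le1\}.
\end{equation}
Given $X$, the expected number of points $U_{k',l}$ with $k'\le k$ in $O_e$ is at most $2^{k+1}\omega_e$. The $O_e$ are disjoint, so different edges must be cut by different points. A union bound and independence give, for any set $\partial$ of edges,
\begin{equation}\label{cut}
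\P(\text{all edges of $\partial$ are $k$-cut}\mid X)\le\prod_{e\in\partial}2^{k+1}\omega_e .
\end{equation}

\emph{Step 3: the links of the chain.} Fix $k\ge1$ and deterministic intervals $I\subsetneq J\subset[0,n]$. Put $\ell=2^{k/3}(g_I-g_J)$, so that $0\le\ell\le2^{k/3}\operatorname{osc}_J$. Let $\mathcal A_{k,I,J}$ be the event that
$$Q\le1,\quad R\le1,\quad I\text{ is a $k$-block},\quad J\text{ is a $(k-1)$-block},\quad M(\ell)<-(3k+5).$$
On this event, \eqref{block} gives $\Lambda(\ell^2)\le2^{4/3}<3$, and therefore
$$-Q-R-\Lambda(\ell^2)-M(\ell)\ge3k .$$
Let $\partial$ be the set of edges that leave $I$ or leave $J$. It has between one and four elements, and on $\mathcal A_{k,I,J}$ all of them are $k$-cut. By \eqref{cut} and Lemma \ref{lem:key} with $\Psi=\prod_{e\in\partial}\omega_e$,
$$\P(\mathcal A_{k,I,J})\le2^{4(k+1)}e^{-3k}\,\E_\zeta\Big[e^{-Q}\prod_{e\in\partial}\omega_e\Big].$$
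Each of $I$ and $J$ is determined by two elements of $\partial\cup\{0,n+1\}$, so a given $\partial$ arises from at most $\binom62^2$ pairs. Also $\sum_{\partial\ne\emptyset}\prod_{e\in\partial}\omega_e\le e^Q-1$. Since $16<e^3$, it follows that
$$\sum_{k,I,J}\P(\mathcal A_{k,I,J})\le C\,\E_\zeta(1-e^{-Q})\le C\,\E_\zeta Q .$$

\emph{Step 4: summation.} Each of the events $\{Q>1\}$, $\{R>1\}$ and $\{M(g_{I_0})<-1\}$ has probability at most $\E_\zeta Q$. For the last one, use \eqref{iso} and $|g_{I_0}|\le\mathcal V$. Suppose that none of these events and none of the $\mathcal A_{k,I,J}$ occurs.

Fix $i$, and let $I_k$ be the $k$-block containing $i$. For large $k$, $I_k$ equals a fixed interval $I_\infty$, and $\Lambda(\operatorname{osc}_{I_\infty}^2)=0$ by \eqref{block}. Since $M(u)\ge-\Lambda(u)/\kappa$ for $u\ge0$, we get $M(g^i-g_{I_\infty})\ge0$. Thus
$$M(g^i)\ge M(g_{I_0})+\sum_{k\ge1}M(g_{I_k}-g_{I_{k-1}})\ge-z_0 .$$
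This proves \eqref{goal}.
\end{proof}

\subsection{Path regularity}

From here until the end of Subsection \ref{subs:tight}, $p$ is as in Theorem \ref{Thm1}.

\begin{lemma}\label{lem:window}
Fix $s_0>t_*$ and $S<\infty$. For all $f\in C_c(E)$, $t\ge s_0$ and $z>0$,
\begin{equation}\label{window}
\P_\mu\Big(\sup_{s\le S}\big|\la f,X_{t+s}\ra-\la T_sf,X_t\ra\big|>z\Big)\le Cz^{-2}e^{-\lambda_1t}\|f\|_p^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=S/n$ and $g^i_j=\mathbf 1_{\{j\le i\}}T_{(i-j)\delta}f$. Then $M(g^i)=\la f,X_{i\delta}\ra-\la T_{i\delta}f,X_0\ra$, and
$$\mathcal V_j\le\bar f:=|f|+\var(T_{i\delta}f:0\le i\le n).$$
Apply Proposition \ref{prop:max} with $\zeta=X_t$ and take expectations. By H\"older's inequality, the definition of $t_*$ and \eqref{variation},
$$\E_\mu\E_{X_t}\Lambda(\mathcal V^2)\le\kappa\sum_{j=1}^ne^{-\lambda_1(t+j\delta)}(\bar f^2,\pi_{t+j\delta})_m\le Ce^{-\lambda_1t}\|f\|_p^2,$$
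where $C$ does not depend on $n$. Both terms in \eqref{window} are right continuous in $s$, so we may let $n\to\infty$ along powers of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(1)]
Let $[s_1,s_2]\subset(t_*,\infty)$, and choose $\eps>0$ with $t:=s_1-\eps>t_*$. By \eqref{spec},
\begin{equation}\label{flow}
\sup_{\eps\le s\le s_2}|\la T_su,X_t\ra|\le C\|u\|_2\la a_{2\eps}^{1/2},X_t\ra,\qquad u\in L^2 .
\end{equation}
The last factor has finite mean, because $a_{2\eps}^{1/2}$ and $\pi_t$ are in $L^2$. Together with \eqref{window}, this shows that, for $0\le u\in C_c(E)$,
\begin{equation}\label{lsc}
\P_\mu\Big(\sup_{s_1<s\le s_2}\la u,X_s\ra\vee\la u,X_{s-}\ra>z\Big)\le C\|u\|_{2,p}/z .
\end{equation}
A lower semicontinuous $u:E\to[0,\infty]$ is an increasing limit of such functions. By monotone convergence, \eqref{lsc} holds for it too.

Let $w\in L^2\cap L^p$ and $\eta>0$. There is a lower semicontinuous $u$ with $u\ge|w|$ everywhere and $\|u\|_{2,p}\le2\|w\|_{2,p}+\eta$. Indeed, by outer regularity we may take $u=\sum_{j\in\mathbb Z}2^j\mathbf 1_{O_j}$, where $O_j$ is an open set containing $\{2^{j-1}<|w|\le2^j\}$ and exceeding it by a set of sufficiently small measure.

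Now choose $f_n\in C_c(E)$ with $\|f-f_n\|_{2,p}\le4^{-n}$, and lower semicontinuous $u_n\ge|f-f_n|$ with $\|u_n\|_{2,p}\le3\cdot4^{-n}$. Apply \eqref{lsc} to $u_n$ with $z=2^{-n}$. By the Borel--Cantelli lemma, a.s.,
\begin{equation}\label{unif}
\sup_{s_1<s\le s_2}\la|f-f_n|,X_s\ra\vee\la|f-f_n|,X_{s-}\ra\to0 .
\end{equation}
The assertions hold for each $f_n$, and by \eqref{unif} they pass to $f$.
\end{proof}

In particular, taking $p=4$, the martingales $H^k$ are c\`adl\`ag on $(0,\infty)$.

\section{Proofs of the main results}

We first treat finite sums of eigenfunctions, and then pass to general $f$ by an estimate that is uniform in $t$. We use the following approximation principle \cite[Theorem 3.2]{Bill}. Suppose that $Y_t^{(l)}\stackrel d\to Y^{(l)}$ as $t\to\infty$, that $Y^{(l)}\stackrel d\to Y$ as $l\to\infty$, and that
$$\lim_{l\to\infty}\limsup_{t\to\infty}\P\Big(\sup_{\tau\le S}|Y_t(\tau)-Y^{(l)}_t(\tau)|>\eps\Big)=0\quad\text{for all }S,\eps>0 .$$
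Then $Y_t\stackrel d\to Y$.

\subsection{Finite dimensional convergence}

For $s>0$ and $u\in L^2\cap L^4$, put
\begin{align*}
\Delta_t(s,u)&=e^{\lambda_1t/2}\big(\la u,X_{t+s}\ra-\la T_su,X_t\ra\big),\\
c(s,u)&=\int_0^se^{-\lambda_1v}\big(A(T_{s-v}u)^2,\phi_1\big)_m\,dv .
\end{align*}

\begin{lemma}\label{lem:step}
For fixed $s$ and $u$,
$$\lim_{t\to\infty}\ \sup_{0<|\theta|\le1}\theta^{-2}\,\E_\mu\Big|\E_\mu\big[e^{i\theta\Delta_t(s,u)}\mid\G_t\big]-e^{-\theta^2c(s,u)W_\infty/2}\Big|=0 .$$
\end{lemma}

\begin{proof}
By the Markov property and the Poisson representation, the conditional expectation equals
$$\exp\int X_t(dx)\int(e^{iz}-1-iz)\,L_s(x,d\nu),\qquad z=\theta e^{\lambda_1t/2}\la u,\nu\ra .$$
Put
$$w(x)=\int\la u,\nu\ra^2L_s(x,d\nu),\qquad w_t(x)=\int\la u,\nu\ra^2\big(1\wedge e^{\lambda_1t/2}|\la u,\nu\ra|\big)L_s(x,d\nu).$$
By \eqref{Lmom} and \eqref{variance}, $w\in L^2$ and $(w,\phi_1)_m=c(s,u)$. By dominated convergence, $\|w_t\|_2\to0$.

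The exponential is $1$-Lipschitz on the left half-plane, and $|e^{iz}-1-iz+z^2/2|\le z^2(1\wedge|z|)$. So the supremum in the statement is at most
$$\E_\mu\big|e^{\lambda_1t}\la w,X_t\ra-c(s,u)W_\infty\big|+(w_t,\pi_t)_m .$$
This tends to $0$ by Lemmas \ref{lem:hyper} and \ref{lem:mom}.
\end{proof}

Fix $S>0$, $h\in\C_c$ and a finite set $\mathcal K$ of indices. Write $H^h_s=e^{\lambda_1s/2}\la h,X_s\ra$. For $t>S+1$, consider the martingales
\begin{align*}
N^k_t(\tau)&=e^{-d_kt}\big(H^k_{t+\tau}-H^k_{t-S}\big),&&|\tau|\le S,\ k\in\mathcal K,\\
N^h_t(\tau)&=t^{-1/2}H^h_{t_1+t\tau},&&\tau\ge0 .
\end{align*}
By \eqref{Hvar}, for fixed $\tau$ they are bounded in $L^2(\P_\mu)$, uniformly in $t$. Put
$$N^k(\tau)=\int_{-S}^\tau\int_Ee^{d_ks}\phi_k(x)\,\mathcal W(ds,dx).$$

\begin{lemma}\label{lem:fdd}
In the sense of finite dimensional distributions, as $t\to\infty$,
\begin{equation}\label{mart}
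\big(W_t,(N^k_t)_{k\in\mathcal K},N^h_t\big)\to\Big(W_\infty,\sqrt{W_\infty}\,\big((N^k)_{k\in\mathcal K},\rho_hB\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider sums $\Sigma_t=\sum_j\theta_j\Delta_{r_j}(s_j,u_j)$, all of whose data may depend on $t$, with the following properties. The intervals $(r_j,r_j+s_j]$ are disjoint and finite in number, and $r:=\min_jr_j\to\infty$. The pairs $(s_j,u_j)$ belong to a fixed finite set. Finally, $|\theta_j|\le1$, $\sum\theta_j^2$ is bounded, and $\sigma_t^2:=\sum\theta_j^2c(s_j,u_j)\to\sigma^2$.

Condition successively, starting from the last interval, and replace each factor $e^{i\theta_j\Delta_{r_j}(s_j,u_j)}$ by the $\G_r$-measurable factor $e^{-\theta_j^2c(s_j,u_j)W_r/2}$. By Lemma \ref{lem:step}, for $\vartheta\in\R$,
$$\Big|\E_\mu e^{i\vartheta W_r+i\Sigma_t}-\E_\mu e^{i\vartheta W_r-\sigma_t^2W_r/2}\Big|\le\big(o(1)+C\,\E_\mu|W_r-W_\infty|\big)\sum_j\theta_j^2 .$$
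Hence
\begin{equation}\label{cf}
\E_\mu e^{i\vartheta W_t+i\Sigma_t}\to\E_\mu e^{i\vartheta W_\infty-\sigma^2W_\infty/2}.
\end{equation}
It remains to write linear combinations of the values of the martingales in this form.

First, for $-S\le\tau<\tau+s\le S$ and real $c_k$,
$$\sum_kc_k\big(N^k_t(\tau+s)-N^k_t(\tau)\big)=\Delta_{t+\tau}(s,u),\qquad u=\sum_kc_ke^{d_k\tau+\lambda_ks}\phi_k .$$
Here
$$c(s,u)=\int_\tau^{\tau+s}\Big(A\Big(\sum_kc_ke^{d_kv}\phi_k\Big)^2,\phi_1\Big)_m\,dv,$$
which is the variance of the same combination of increments of the $N^k$. So a linear combination of values of the $N^k_t$ is a sum of a fixed number of such terms, with $\theta_j=1$ and with intervals inside $[t-S,t+S]$.

Next, $H^h_{j+1}-H^h_j=\Delta_j(1,e^{\lambda_1/2}h)$ and $c(1,e^{\lambda_1/2}h)=\rho_h^2$. Also $\E_\mu(H^h_{s'}-H^h_s)^2\le C(s'-s)$ for $1\le s\le s'$. So, up to an error tending to $0$ in $L^2(\P_\mu)$, the combination $\sum_lc_lN^h_t(\tau_l)$ equals
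$$\sum_{j\ge\sqrt t,\ |j-t|>S+1}t^{-1/2}\chi(j/t)\,\Delta_j(1,e^{\lambda_1/2}h),\qquad\chi=\sum_lc_l\mathbf 1_{[0,\tau_l]}.$$
These intervals are disjoint from the previous ones. Their contribution to $\sigma^2$ is $\rho_h^2\int\chi^2$, the variance of $\sum_lc_l\rho_hB(\tau_l)$. Now \eqref{cf} gives the lemma.
\end{proof}

\subsection{Tightness and the passage to general test functions}\label{subs:tight}

For a c\`adl\`ag martingale $N$ on $[\tau,\tau']$, Doob's inequality applied to $(|N|-z)^+$ gives
\begin{equation}\label{doob}
\P\Big(\sup_{[\tau,\tau']}|N|>2z\Big)\le z^{-1}\E(|N(\tau')|-z)^+\le z^{-2}\E\big[N(\tau')^2;\ |N(\tau')|>z\big].
\end{equation}

\begin{lemma}\label{lem:finite}
If $f\in\C_s^p$ is a finite linear combination of eigenfunctions, then the first four coordinates of \eqref{result} converge in $\D(\R^4)$, jointly with $N^h_t\stackrel d\to\sqrt{W_\infty}\rho_hB$.
\end{lemma}

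\begin{proof}
We first show that \eqref{mart} holds in the Skorokhod topology. This is an instance of an observation of Aldous \cite{Ald}. Let $N_t$ be one of the martingales, and let $[\tau,\tau+\delta]$ lie in a fixed compact subinterval of its domain. The increment $N_t(\tau+\delta)-N_t(\tau)$ is bounded in $L^2(\P_\mu)$. Its limit in law has fourth moment at most $C\delta^2$, because $\E_\mu W_\infty^2<\infty$. The first inequality in \eqref{doob} gives
$$\limsup_{t\to\infty}\P_\mu\Big(\sup_{[\tau,\tau+\delta]}|N_t-N_t(\tau)|>2z\Big)\le Cz^{-4}\delta^2 .$$
Summing over a grid of mesh $\delta$, we see that the uniform modulus of continuity of $N_t$ tends to $0$ in probability, as $t\to\infty$ and then $\delta\to0$. So the vector in \eqref{mart} is tight and converges as a process.

For $0\le\tau\le S$ we have
\begin{align*}
Y^{1,\phi_k}_t(\tau)&=e^{-d_k\tau}\big(N^k_t(\tau)+e^{-d_kt}H^k_{t-S}\big),&&d_k>0,\\
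Y^{3,\phi_k}_t(\tau)&=e^{-d_k\tau}\big(N^k_t(\tau)-N^k_t(S)-e^{-d_kt}(H^k_\infty-H^k_{t+S})\big),&&d_k<0 .
\end{align*}
By \eqref{Hvar}, the last term in each bracket has second moment at most $Ce^{-2|d_k|S}$, uniformly in $t>S+1$. The processes $G^{1,\phi_k}$ and $G^{3,\phi_k}$ have the same representations in terms of $N^k$, with remainders obeying the same bound. In particular they are continuous. We let $S\to\infty$ and use the approximation principle on each bounded interval.

Finally, $Y^{2,h}_t(\tau)-N^h_t(1)=t^{-1/2}(H^h_{t+\tau}-H^h_{t+t_1})$. By Doob's inequality, this tends to $0$ locally uniformly in probability.
\end{proof}

\begin{lemma}\label{lem:uniform}
For all $f\in\C_s^p$, $t\ge t_0+t_1$ and $z>0$,
\begin{equation}\label{uniform}
\P_\mu\Big(\sup_{\tau\le1}|Y^{1,f}_t(\tau)|>z\Big)\le Cz^{-2}\|f\|_{2,p}^2,
\end{equation}
where $C$ does not depend on $f$, $t$ or $z$.
\end{lemma}

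\begin{proof}
Put $t'=t-t_0$. Consider \eqref{window} at time $t'$, with the supremum restricted to $s\in[t_0,t_0+1]$. By \eqref{flow} and \eqref{unif}, it extends from $C_c(E)$ to all of $L^2\cap L^p$. So it remains to bound $\la T_sf,X_{t'}\ra$.

By \eqref{spec}, the partial sums of the expansion of $T_sf$ are dominated by a multiple of $a_{t_0}^{1/2}$, which is a.s.\ integrable for $X_{t'}$. Integrating term by term, we obtain
$$\sup_{t_0\le s\le t_0+1}|\la T_sf,X_{t'}\ra|\le e^{-\lambda_1}\|f\|_2\sum_{d_k>0}e^{-\lambda_kt_0}|\la\phi_k,X_{t'}\ra| .$$
Again by \eqref{spec}, $\|\phi_k\|_{2,4}\le Ce^{\lambda_kt_0/2}$. Hence, by \eqref{small}, the $L^2(\P_\mu)$ norm of the right side is at most
$$Ce^{-\lambda_1t/2}\|f\|_2\sum_ke^{-\lambda_kt_0/2}\le Ce^{-\lambda_1t/2}\|f\|_2 .$$
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dense}
The span of $\{\phi_k:d_k>0\}$ is dense in $\C_s^p$ for $\|\cdot\|_{2,p}$.
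\end{lemma}

\begin{proof}
Let $f\in\C_s^p$, and let $\Phi$ be a continuous linear functional on $L^2\cap L^p$ that vanishes on this span. For $t\ge t_0$, $T_t$ is bounded from $L^2$ to $L^2\cap L^p$, so $\Phi(T_tf)=0$. The semigroup is analytic and strongly continuous on both $L^2$ and $L^p$. So $t\mapsto\Phi(T_tf)$ is real analytic on $(0,\infty)$ and continuous at $0$. Thus $\Phi(f)=0$, and the Hahn--Banach theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(2)]
Choose finite combinations $f_l$ of $\{\phi_k:d_k>0\}$ with $\|f-f_l\|_{2,p}\to0$. By Lemma \ref{lem:hyper}, $\phi_1\in L^{p/(p-2)}$, and for $u\in\C_s^p$,
$$\E\,G^{1,u}(\tau)^2=\int_0^\infty e^{\lambda_1s}\big(A(T_su)^2,\phi_1\big)_m\,ds\le C\|u\|_{2,p}^2 .$$
So $G^{1,f}(\tau)$ is well defined and is the $L^2$ limit of $G^{1,f_l}(\tau)$. By Lemmas \ref{lem:finite} and \ref{lem:uniform}, for every integer $S\ge1$,
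$$\P\Big(\sqrt{W_\infty}\sup_{\tau\le S}|G^{1,f_l}(\tau)-G^{1,f_{l'}}(\tau)|>z\Big)\le CSz^{-2}\|f_l-f_{l'}\|_{2,p}^2 .$$
The variable $W_\infty$ is independent of $\mathcal W$ and is not a.s.\ zero. So $G^{1,f_l}$ converges locally uniformly in probability, and the limit is a continuous version of $G^{1,f}$. Now apply \eqref{uniform} to $f-f_l$. By the approximation principle, the conclusion of Lemma \ref{lem:finite} holds for $f$.

It remains to prove that $Z_t-N^h_t\to0$ locally uniformly in probability. For a process $Y$, write $Y^*=\sup_{\tau\le1}|Y(\tau)|$. By part (1), a bounded time interval makes no contribution in the limit. So it suffices to show that, for each $S$,
\begin{equation}\label{long}
t^{-1/2}\max_{t_0+t_1\le n\le St}\big((Y_n^{1,f})^*+(Y_n^{3,g})^*\big)\to0\quad\text{in probability},
\end{equation}
where $n$ runs over integers. By \eqref{uniform},
$$\sum_{t_0+t_1\le n\le St}\P_\mu\big((Y_n^{1,f-f_l})^*>\eps\sqrt t\,\big)\le CS\eps^{-2}\|f-f_l\|_{2,p}^2 .$$
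This reduces \eqref{long} to a single eigenfunction $\phi_k$ with $d_k\ne0$.

Let $Y_n$ denote $Y_n^{1,\phi_k}$ if $d_k>0$ and $Y_n^{3,\phi_k}$ if $d_k<0$. By \eqref{Hvar} and Lemma \ref{lem:hyper}(2),
$$\E_\mu Y_n(0)^2\to\la\phi_1,\mu\ra(A\phi_k^2,\phi_1)_m/(2|d_k|).$$
This is the second moment of the limit in law of $Y_n(0)$. Hence the variables $Y_n(0)^2$ are uniformly integrable. In both cases,
$$e^{d_k\tau}Y_n(\tau)-Y_n(0)=e^{-d_kn}(H^k_{n+\tau}-H^k_n),\qquad0\le\tau\le1,$$
is a martingale with terminal value $e^{d_k}Y_{n+1}(0)-Y_n(0)$. By \eqref{doob}, $\sup_nz^2\P_\mu(Y_n^*>z)\to0$ as $z\to\infty$. A union bound with $z=\eps\sqrt t$ gives \eqref{long}.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose that $\Xi_t(f)$ is bounded in probability as $t\to\infty$ for every $f\in L^p$. Put $\eta=\P_\mu(W_\infty>0)/4>0$.

\emph{Step 1: a uniform bound.} We argue as in Banach's principle. For large $t$, $\pi_t\in L^{p/(p-1)}$. So, for each $\tau$, the linear map $f\mapsto Y_t^{1,f-\mathcal Pf}(\tau)$ is continuous from $L^p$ to $L^1(\P_\mu)$. For large integers $N$, consider the sets
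$$\{f\in L^p:\ \P_\mu(\Xi_t(f)>N)\le\eta\text{ for all }t\ge N\}.$$
They are closed, by Fatou's lemma along a subsequence that converges a.s.\ at all rational $\tau$. They also cover $L^p$. By Baire's theorem one of them contains a ball. Since $\Xi_t$ is sublinear, there are $C_0$ and $N$ with
\begin{equation}\label{baire}
\P_\mu\big(\Xi_t(f)>C_0\|f\|_p\big)\le2\eta\qquad\text{for all }f\in L^p,\ t\ge N .
\end{equation}

\emph{Step 2: test functions.} If $p=2$, let $D_n=\{\phi_1>n\}$. If $p<2$, let $D_n$ be the open ball of radius $1/n$ about a non-isolated point, with its center removed. We consider only large $n$. In both cases $\phi_1$ is bounded below on $D_n$, uniformly in $n$, by a positive constant, and $m_n=m(D_n)$ satisfies
$$0<m_n\to0,\qquad m_n^{1-2/p}\inf_{D_n}\phi_1\to\infty .$$
Put $f_n=\mathbf 1_{D_n}$ and $D_n'=D_n\cap\{\mathcal Pf_n\le1/2\}$. Since $\phi_k\in L^4$, we have $\|\mathcal Pf_n\|_2^2\le Cm_n^{3/2}$, and so $m(D_n')\ge m_n/2$. Thus $\gamma_n=\int_{D_n'}\phi_1\,dm$ satisfies
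$$m_n/C\le\gamma_n\le1,\qquad\gamma_n/m_n^{2/p}\to\infty .$$
Define $\sigma_n$ by $e^{\lambda_1\sigma_n}=(\gamma_nm_n^{2/p})^{1/2}$. Then $\sigma_n\to\infty$, and
\begin{equation}\label{scales}
e^{\lambda_1\sigma_n}\le m_n^{1/2},\qquad e^{-\lambda_1\sigma_n}\gamma_n\to\infty,\qquad e^{\lambda_1\sigma_n/2}/\|f_n\|_p\to\infty .
\end{equation}

\emph{Step 3: the mass of $D_n'$.} We claim that
\begin{equation}\label{mass}
\sup_{\sigma_n\le s\le\sigma_n+1}\E_\mu\big|\gamma_n^{-1}e^{\lambda_1s}X_s(D_n')-W_\infty\big|\to0 .
\end{equation}
With $c$ from \eqref{LLN}, fix $0<\eps<\min\{1/2,\,c/(2|\lambda_1|)\}$. By Lemma \ref{lem:hyper}, some $T_S$ is bounded from $L^{1/(1-\eps)}$ to $L^2\cap L^4$. Put $u_n=T_S\mathbf 1_{D_n'}$. Then $\|u_n\|_{2,4}\le Cm_n^{1-\eps}$ and $(u_n,\phi_1)_m=e^{-\lambda_1S}\gamma_n$. By \eqref{LLN} and \eqref{scales}, uniformly in $s\in[\sigma_n,\sigma_n+1]$,
$$\E_\mu\big|e^{\lambda_1s}\la u_n,X_{s-S}\ra-\gamma_nW_\infty\big|\le Ce^{-c\sigma_n}m_n^{1-\eps}=o(m_n)=o(\gamma_n).$$
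By the Markov property, \eqref{variance} and the last display,
$$e^{2\lambda_1s}\E_\mu\big(X_s(D_n')-\la u_n,X_{s-S}\ra\big)^2\le Ce^{2\lambda_1s}\E_\mu\la u_n,X_{s-S}\ra\le Ce^{\lambda_1\sigma_n}\gamma_n=o(\gamma_n^2).$$
These two estimates give \eqref{mass}.

\emph{Step 4: a jump in $D_n'$.} Count the jumps $y\delta_x$ of $X$ during $(\sigma_n,\sigma_n+1)$ with $x\in D_n'$ and $y\ge y_0$. By \eqref{comp} and (J), the total compensator $\Theta_n$ of this count is at least a positive constant times $\int_{\sigma_n}^{\sigma_n+1}X_s(D_n')\,ds$. By \eqref{mass} and \eqref{scales}, $\Theta_n\to\infty$ in probability on $\{W_\infty>0\}$.

The compensator stopped at the first such jump has mean at most $1$. Hence
$$\P_\mu(\text{there is no such jump},\ \Theta_n\ge z)\le1/z .$$
So such a jump occurs with probability at least $4\eta-o(1)$. When it does, Theorem \ref{Thm1}(1), used with exponent $4$, shows that the c\`adl\`ag process $\la f_n-\mathcal Pf_n,X_s\ra$ jumps by at least $y_0/2$. Therefore
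$$\P_\mu\Big(\Xi_{\sigma_n}(f_n)\ge\tfrac14y_0\,e^{\lambda_1(\sigma_n+1)/2}\Big)\ge4\eta-o(1).$$
By the last relation in \eqref{scales}, this contradicts \eqref{baire}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous: Stopping times and tightness. II. \emph{Ann. Probab.} {\bf 17} (1989), 586--595.

\bibitem{Ath} K. B. Athreya: Limit theorems for multitype continuous time Markov branching processes. I, II. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 12} (1969), 320--332; {\bf 13} (1969), 204--214.

\bibitem{Bill} P. Billingsley: \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{DH} C. B. C. Dean and E. Horton: Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.

\bibitem{Evans} S. N. Evans: Association and random measures. \emph{Probab. Theory Related Fields} {\bf 86} (1990), 1--19.

\bibitem{Fitz} P. J. Fitzsimmons: On the martingale problem for measure-valued Markov branching processes. In \emph{Seminar on Stochastic Processes, 1991}, 39--51. Birkh\"auser, 1992.

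\bibitem{Janson} S. Janson: Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} {\bf 110} (2004), 177--245.

\bibitem{JR} R. L. Jones and K. Reinhold: Oscillation and variation inequalities for convolution powers. \emph{Ergodic Theory Dynam. Systems} {\bf 21} (2001), 1809--1829.

\bibitem{KS} H. Kesten and B. P. Stigum: Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} {\bf 37} (1966), 1463--1481.

\bibitem{LX} C. Le Merdy and Q. Xu: Strong $q$-variation inequalities for analytic semigroups. \emph{Ann. Inst. Fourier} {\bf 62} (2012), 2069--2097.

\bibitem{Li} Z. Li: \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{Mi} P. Mi{\l}o\'s: Spatial central limit theorem for supercritical superprocesses. \emph{J. Theoret. Probab.} {\bf 31} (2018), 1--40.

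\bibitem{Nis} Y. Nishiyama: Weak convergence of some classes of martingales with jumps. \emph{Ann. Probab.} {\bf 28} (2000), 685--712.

\bibitem{Oss} M. Ossiander: A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} {\bf 15} (1987), 897--919.

\bibitem{Per} E. A. Perkins: On the continuity of measure-valued processes. In \emph{Seminar on Stochastic Processes, 1990}, 261--268. Birkh\"auser, 1991.

\bibitem{Rei} M. Reimers: Hyperfinite methods applied to the critical branching diffusion. \emph{Probab. Theory Related Fields} {\bf 81} (1989), 11--27.

\bibitem{RSZ15} Y.-X. Ren, R. Song and R. Zhang: Central limit theorems for supercritical superprocesses. \emph{Stochastic Process. Appl.} {\bf 125} (2015), 428--457.

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang: Functional central limit theorems for supercritical superprocesses. \emph{Acta Appl. Math.} {\bf 147} (2017), 137--175. Section and lemma numbers refer to arXiv:1410.1598.

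\bibitem{Stein} E. M. Stein: \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\bibitem{Yang25} T. Yang: Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929.

\bibitem{Yang26} T. Yang: Functional limit theorems for weighted occupation times of supercritical superprocesses. arXiv:2610.12503.

\end{thebibliography}
\end{document}
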